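\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\VectH}{\mathrm{Vect}_H}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wt}{\mathrm{wt}\,}
\newcommand{\lc}[1]{\langle #1\rangle}
\begin{document}
\title{\bf Classification of Dynamical Twists\\ for Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Let $G$ be a connected reductive group, and let $q\in\C^\times$ not be a
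root of unity. The weight preserving tensor functors from the
representation category of the quantum group of $G$ to the category
$\VectH$ are classified. Over the weight lattice they are parametrized by
the toric variety of the Weyl fan with a family of hypertori removed, and
all of them come from deformed Verma modules. The unitary ones are also
determined. This describes the dynamical quantum groups of every Lie type,
and extends a classification known in type $A$.
\end{abstract}

\noindent{2020 Mathematics Subject Classification(s):}
primary 17B37; secondary 16T25, 17B38, 18M15, 20G42.

\section{Introduction}
The FRT construction \cite{FRT} turns a solution of the quantum Yang-Baxter
equation into a bialgebra. Its dynamical version \cite{EV2} turns a solution
of the quantum dynamical Yang-Baxter equation \cite{Felder} into a
bialgebroid, called a dynamical quantum group. Shibukawa and Takeuchi
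\cite{ST} gave a purely algebraic form of this construction, in which the
dynamical parameter runs over an arbitrary set $H$. A solution is then a
Yang-Baxter operator $\sigma$ on an object $X$ of a tensor category
$\VectH$. It determines an $(H,X)$-bialgebroid $A_\sigma$, whose dynamical
representations are the L-operators for $\sigma$.

These constructions leave open which dynamical quantum groups exist. In the
classical limit, Etingof and Varchenko answered this question for every
simple Lie algebra \cite{EV1}. In the quantum case, they classified the
solutions of Hecke type on the vector representation of $\mathfrak{gl}_n$
\cite{EV2}. The survey \cite[Section 2.4]{E} records the lack of a
classification for other configurations. In this paper, we give one for
the dynamical quantum groups of arbitrary Lie type.

Let $G$ be a connected complex reductive group with weight lattice $P$,
root system $R$, root lattice $Q$, and Weyl group $W$. Fix
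$q\in\C^\times$, not a root of unity, and let $\cC$ be the category of finite
dimensional representations of the corresponding quantum group (See Section
\ref{sec:cat}). Let $H$ be a nonempty set on which $P$ acts.

\begin{definition}\label{def:twist}
A dynamical twist over $H$ is a family of invertible weight preserving
operators $J_{V,Y}(\lambda)$ on $V\otimes Y$ $(\lambda\in H)$, natural in
$V,Y\in\cC$ and equal to the identity if $V$ or $Y$ is the unit object,
such that the product $v*_\lambda y:=J_{V,Y}(\lambda)(v\otimes y)$ satisfies
\begin{equation}\label{eq:assoc}
(v*_{\lambda+\wt z}y)*_\lambda z=v*_\lambda(y*_\lambda z)
\end{equation}
for all weight vectors $v,y,z$. Two twists $J$ and $J'$ are gauge
equivalent, iff there are natural weight preserving automorphisms
$g_V(\lambda)$ of $V$ such that
\[
g(\lambda)(v*'_\lambda y)=g(\lambda+\wt y)v*_\lambda g(\lambda)y .
\]
\end{definition}

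A basis $X$ of weight vectors of $V$, with $\lambda\cdot x=\lambda+\wt x$, is
an object of $\VectH$. A dynamical twist makes $V\mapsto X$ a tensor functor
$\cC\to\VectH$. If $P$ acts freely, every linear tensor functor with these
values on objects arises in this way, because $\cC$ is semisimple. A
braiding $c$ of $\cC$ gives the Yang-Baxter operator
$\sigma(\lambda)=J_{V,V}(\lambda)^{-1}c_{V,V}J_{V,V}(\lambda)$, hence the
$(H,X)$-bialgebroid $A_\sigma$, and each $Y\in\cC$ gives an L-operator
$J_{V,Y}^{-1}c_{Y,V}J_{Y,V}$. We impose no continuity, rationality, or
asymptotic condition on $J$, and $q$ is not a formal parameter.

Let $\cX$ be the closure of the torus $\Hom(Q,\C^\times)$ in $(\PP)^R$, under
the embedding $\chi\mapsto(\chi_\alpha)_{\alpha\in R}$ with
$\chi_\alpha=\chi(\alpha)$. This is the toric variety of the Weyl fan. Set
\[
\cX^\circ=\{\chi\in\cX;\ \chi_\alpha\notin q_\alpha^{2\Z}\ (\forall\alpha\in R)\}.
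\]
Our main result, proved in Section \ref{sec:proof}, is the following.

\begin{theorem}\label{thm:main}
There is a $W$-equivariant bijection $J\mapsto\chi(J)$ from the set of gauge
classes of dynamical twists over $P$ onto $\cX^\circ$. Every dynamical twist
over $P$ is a Weyl transform of one of the twists $J_t$ defined by deformed
Verma modules in Section $\ref{sec:verma}$.
\end{theorem}

Thus every dynamical twist over $P$ is, in a suitable gauge, rational in
$q^{\lambda}$, and it depends on as many parameters as there are simple
roots. We deduce the classification over an arbitrary $H$ (Theorem
\ref{thm:general}). For real $q>1$, we show that a twist over $P$ is
unitarizable if and only if every $\chi_\alpha$ lies in $[-\infty,0]$
(Theorem \ref{thm:unitary}).

Gauge classes over $P$ are the same as semisimple $\cC$-module categories
with the fusion rules of the maximal torus, with their simple objects
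labelled by $P$. For $SL_2$ they are covered by \cite{EO}. The closest
earlier work is that of Hoshino \cite{Hoshino}, who attached such module
categories to the points of $\cX^\circ$, proved that there are no others in
type $A$, and determined the unitary ones in type $A$. The examples go back
to the fusion construction \cite{EV3} and to De Commer's deformed
enveloping algebras \cite{DC}. Formal dynamical twists were classified in
\cite{Calaque}. What is new here is that the list is complete in all types.

The proof uses no presentation of $\cC$ and no case analysis. We show that
each gauge class contains exactly one twist that is trivial on highest
weight vectors. Such a twist is triangular, and it satisfies the equations
of singular vectors in a Verma module with one parameter $t_i\in\PP$ for
each simple root. These equations determine the twist if all $t_i$ are
finite, and a determinant argument shows that this happens in some Weyl
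chamber. The approximation of Verma modules by large simple modules follows
Neshveyev and Tuset \cite{NT}. The relation between fusion and the
Shapovalov form is explained in \cite{AL}, and the normal form is analogous
to Karabegov's separation of variables \cite{Karabegov}.

Section \ref{sec:cat} collects the facts on $\cC$ that we need. Section
\ref{sec:normal} constructs the normal form, and Section \ref{sec:param}
extracts its parameters. Section \ref{sec:verma} deals with the twists
$J_t$. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and its
two consequences in Section \ref{sec:cons}. We do not treat $q=1$ or other
roots of unity, nor twists that fail to preserve weights.

\medskip
\noindent{\bf Conventions.}
The simple roots are $\alpha_i$ $(i\in I)$, the simple reflections are $s_i$,
and $P_+$ is the set of dominant weights. We write
$\nu_i=\langle\nu,\alpha_i^\vee\rangle$. We fix $W$-invariant symmetrizing
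integers $d_\alpha>0$, and set $q_\alpha=q^{d_\alpha}$ and $q_i=q_{\alpha_i}$.
The pairing of $P$ with $Q$ is given by
$(\nu,\alpha)=d_\alpha\langle\nu,\alpha^\vee\rangle$, and $\rho$ is the half
sum of the positive roots. A weight $\mu$ is called large, if all $\mu_i$
exceed a bound that depends on the data fixed before it. In Sections
\ref{sec:cat}--\ref{sec:proof}, $H=P$.

\section{Tensor category $\cC$}\label{sec:cat}
Let $U$ be the quantized enveloping algebra with generators
$e_i,f_i,K_i^{\pm1}$. We rescale $e_i$ and choose the coproduct so that
\[
[e_i,f_j]=\delta_{ij}(K_i-K_i^{-1}),\quad
\Delta e_i=e_i\otimes K_i+1\otimes e_i,\quad
\Delta f_i=f_i\otimes1+K_i^{-1}\otimes f_i .
\]
The subalgebras generated by the $e_i$ and by the $f_i$ are $U^+$ and $U^-$.
Their components of degrees $\beta$ and $-\beta$ are $U^+_\beta$ and
$U^-_\beta$, and they have the same dimension $\mathrm{Par}(\beta)$.
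We define $r_i^\pm:U^-\to U^-$ by
\[
e_ib-be_i=r_i^+(b)K_i-r_i^-(b)K_i^{-1}\quad(b\in U^-).
\]
Expanding a monomial $b$ shows that
\begin{equation}\label{eq:deltab}
\Delta b=b\otimes1+\sum_ir_i^-(b)K_i^{-1}\otimes f_i+\cdots,
\end{equation}
where the omitted terms have at least two generators $f_j$ in the second
factor.

An object of $\cC$ is a finite dimensional $P$-graded $U$-module
$V=\bigoplus V[\nu]$, where $e_i$ and $f_i$ have degrees $\pm\alpha_i$ and
$K_i=q_i^{\nu_i}$ on $V[\nu]$. This category is semisimple, and its simple
objects $V_\mu$ $(\mu\in P_+)$ have the classical characters
\cite{Jantzen,Lusztig}. We fix highest weight vectors $v_\mu\in V_\mu$, and
let $v_\mu^*$ be the coefficient of $v_\mu$. The morphisms
\[
\iota:V_{\mu+\eta}\to V_\mu\otimes V_\eta,\qquad
p:V_\mu\otimes V_\eta\to V_{\mu+\eta}
\]
are normalized by matching $v_{\mu+\eta}$ with $v_\mu\otimes v_\eta$. For
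$x\in Y\otimes V_\mu$, we call $\lc{x}=(\id\otimes v_\mu^*)x\in Y$ the
leading coefficient of $x$. Our coproduct gives
\begin{equation}\label{eq:lead}
\lc{bx}=b\lc{x},\quad a(v_\mu\otimes y)=v_\mu\otimes ay
\quad(a\in U^+,\ b\in U^-).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $Y\in\cC$, $\nu\in P$, and $\beta\in Q$.
\begin{enumerate}
\item The map $\Phi\mapsto\lc{\Phi(v_{\mu+\nu})}$ from
$\Hom_\cC(V_{\mu+\nu},Y\otimes V_\mu)$ to $Y[\nu]$ is injective. It is
bijective for large $\mu$, and we write its inverse as $y\mapsto\Phi^y_\mu$.
\item For large $\mu$, every linear form on $Y[\nu]$ is
$y\mapsto v_{\mu+\nu}^*\Psi(v_\mu\otimes y)$ for some morphism
$\Psi:V_\mu\otimes Y\to V_{\mu+\nu}$.
\item For large $\mu$, the maps $b\mapsto bv_\mu$ and $a\mapsto v_\mu^*a$ are
isomorphisms $U^-_\beta\to V_\mu[\mu-\beta]$ and
$U^+_\beta\to V_\mu[\mu-\beta]^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
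These facts are standard. The presentations of $V_\mu$ and of its dual give
(3). Since $v_\mu\otimes Y$ generates $V_\mu\otimes Y$ over $U^-$, the form in
(2) determines $\Psi$; the injectivity in (1) is dual to this. By the Weyl
character formula, both spaces of morphisms have dimension $\dim Y[\nu]$
for large $\mu$.
\end{proof}

Let $w\in W$, and let $g_V(\lambda)$ be natural linear automorphisms that map
$V[\nu]$ onto $V[w\nu]$ and are trivial on the unit object. The formula
\begin{equation}\label{eq:transform}
g(\lambda)(v*'_\lambda y)=g(\lambda+\wt y)v*_{w\lambda}g(\lambda)y
\end{equation}
defines a new twist $J'$, which we call a Weyl transform, or a
$w$-transform, of $J$. Its gauge class $J^w$ depends only on $w$ and on the
class of $J$, and $(J^w)^{w'}=J^{ww'}$.

\section{Normal twists}\label{sec:normal}
\begin{definition}
A dynamical twist is normal, iff
\begin{equation}\label{eq:normal}
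v_\mu*_\lambda y=v_\mu\otimes y,\qquad
\lc{y*_\lambda z}=v_\mu^*(z)\,y
\end{equation}
for all $\lambda\in P$, $\mu\in P_+$, $y\in Y\in\cC$, and $z\in V_\mu$.
\end{definition}

We write $\lambda\preceq\lambda'$ if $\lambda'-\lambda\in P_+$. This preorder
is directed, so its nerve is contractible. Hence all its $1$-cocycles and
$2$-cocycles with values in $\C^\times$ are coboundaries.

\begin{proposition}\label{prop:unique}
A gauge equivalence $g$ between two normal twists acts on $V[\nu]$ by
$\varphi(\lambda+\nu)/\varphi(\lambda)$ for some $\varphi:P\to\C^\times$. In
particular, the two twists are equal, and $g$ is the identity on $V[0]$.
\end{proposition}
\begin{proof}
Write $g(\lambda)v_\mu=a(\lambda,\lambda+\mu)v_\mu$. By \eqref{eq:normal},
$a$ is a $1$-cocycle, so that
$a(\lambda,\lambda')=\varphi(\lambda')/\varphi(\lambda)$. A gauge of the stated
form fixes every twist. After dividing by it, we may assume that $g$ fixes
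each $v_\mu$. Then $g(\lambda)(v_\mu\otimes y)=v_\mu\otimes g(\lambda)y$. For
$y\in Y[\nu]$ and a morphism $\Psi:V_\mu\otimes Y\to V_{\mu+\nu}$, naturality
gives
\[
\Psi(v_\mu\otimes g(\lambda)y)=g(\lambda)\Psi(v_\mu\otimes y)=\Psi(v_\mu\otimes y).
\]
Lemma \ref{lem:basic} (2) yields $g(\lambda)y=y$.
\end{proof}

\begin{proposition}\label{prop:normal}
Every dynamical twist is gauge equivalent to a normal one.
\end{proposition}
\begin{proof}
The highest weight space of $V_\mu\otimes V_\eta$ is a line, so that
\[
v_\mu*_\lambda v_\eta=b(\lambda,\lambda+\eta,\lambda+\eta+\mu)\,v_\mu\otimes v_\eta .
\]
By \eqref{eq:assoc} and naturality, $b$ is a $2$-cocycle. It is removed by a
gauge that acts on each $V_\mu$ by a scalar. We may therefore assume that
\begin{equation}\label{eq:lines}
v_\mu*_\lambda v_\eta=v_\mu\otimes v_\eta .
\end{equation}

Define $\pi^\lambda_\mu:Y\otimes V_\mu\to Y$ by
$\pi^\lambda_\mu(x)=\lc{J_{Y,V_\mu}(\lambda-\mu)^{-1}x}$; that is,
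\[
\pi^\lambda_\mu(y*_{\lambda-\mu}z)=v_\mu^*(z)\,y .
\]
This map is natural in $Y$. On $Y\otimes V_\mu\otimes V_\eta$ we have
\begin{equation}\label{eq:pi}
\pi^\lambda_\mu\,\pi^{\lambda-\mu}_\eta=\pi^\lambda_{\mu+\eta}(\id\otimes p).
\end{equation}
Indeed, by \eqref{eq:lines}, both sides send the triple product
\eqref{eq:assoc} of $y,z,z'$ at $\lambda-\mu-\eta$ to
$v_\mu^*(z)v_\eta^*(z')y$, and these products span the space.

For $y\in Y[\nu]$ and large $\mu$, set
\[
E(\lambda)y=\pi^\lambda_\mu\Phi^y_\mu(v_{\mu+\nu})\in Y[\nu].
\]
Comparison of leading coefficients gives
$\Phi^y_{\mu+\eta}=(\id\otimes p)(\Phi^y_\mu\otimes\id)\iota$. By
\eqref{eq:pi}, naturality, and \eqref{eq:lines},
\[
\pi^\lambda_{\mu+\eta}\Phi^y_{\mu+\eta}(v_{\mu+\nu+\eta})
=\pi^\lambda_\mu\Phi^y_\mu\pi^{\lambda-\mu}_\eta(v_{\mu+\nu}\otimes v_\eta)
=\pi^\lambda_\mu\Phi^y_\mu(v_{\mu+\nu}).
\]
Thus $E(\lambda)$ does not depend on $\mu$. It is natural in $Y$, and it
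fixes each $v_\xi$, because $\Phi^{v_\xi}_\mu=\iota$. We claim that, for all
$\mu\in P_+$,
\begin{align}
\pi^\lambda_\mu E(\lambda-\mu)x&=E(\lambda)\lc{x}\quad(x\in Y\otimes V_\mu),
\label{eq:A}\\
E(\lambda)(v_\mu\otimes y)&=v_\mu*_\lambda E(\lambda)y\quad(y\in Y).
\label{eq:B}
\end{align}
For a weight vector $x$ and large $\eta$, Lemma \ref{lem:basic} (1) gives
$(\id\otimes p)\Phi^x_\eta=\Phi^{\lc{x}}_{\mu+\eta}$. Together with
\eqref{eq:pi}, this proves \eqref{eq:A}.

To prove \eqref{eq:B}, let $y\in Y[\nu]$ and let $\eta$ be large. Choose a
basis $z_0=v_\eta,z_1,\dots$ of weight vectors of $V_\eta$, and write
$\Phi^y_\eta(v_{\eta+\nu})=\sum_ky_k*_{\lambda-\eta}z_k$. Then
$y_0=E(\lambda)y$. Since
$\Phi^{v_\mu\otimes y}_\eta=(\id\otimes\Phi^y_\eta)\iota$, this morphism sends
the highest weight vector to
\[
(\id\otimes\Phi^y_\eta)(v_\mu*_{\lambda-\eta}v_{\eta+\nu})
=\sum_k(v_\mu*_{\lambda-\eta+\wt z_k}y_k)*_{\lambda-\eta}z_k .
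\]
Applying $\pi^\lambda_\eta$, we obtain \eqref{eq:B}.

We now show that $E(\lambda)$ is invertible. Suppose that $y\in Y[\nu]$ and
$E(\lambda)y=0$. By \eqref{eq:B}, $E(\lambda)$ kills $\Psi(v_\mu\otimes y)$ for
every $\Psi:V_\mu\otimes Y\to V_{\mu+\nu}$. This vector is a multiple of
$v_{\mu+\nu}$, which $E(\lambda)$ fixes. So it is zero, and $y=0$ by Lemma
\ref{lem:basic} (2).

Let $J'$ be the transform of $J$ by the gauge $E$. Then \eqref{eq:B} is the
first condition in \eqref{eq:normal} for $J'$. Equation \eqref{eq:A} says
that $\lc{J'(\lambda-\mu)^{-1}x}=\lc{x}$, which is the second condition.
\end{proof}

\section{Parameters of normal twists}\label{sec:param}
In this section, $J$ is a normal twist.

\begin{proposition}\label{prop:triangular}
There are unique series $\cS(\kappa)=\sum_\beta\cS_\beta(\kappa)$
$(\kappa\in P)$, with $\cS_\beta(\kappa)\in U^+_\beta\otimes U^-_\beta$ and
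$\cS_0(\kappa)=1\otimes1$, such that
\[
v*_\lambda y=\cS(\lambda+\wt y)(v\otimes y).
\]
\end{proposition}
\begin{proof}
Fix $\kappa$ and $v\in V$. For large $\eta$, Lemma \ref{lem:basic} (3) gives a
unique $s^\eta=\sum v_k\otimes b_k\in V\otimes U^-$ such that
$v*_{\kappa-\eta}v_\eta=\sum v_k\otimes b_kv_\eta$.

Let $y\in Y[\nu]$, $\lambda=\kappa-\nu$, and $\eta=\mu+\nu$ with $\mu$ large.
Write $\Phi^y_\mu(v_\eta)=\sum y_l*_{\lambda-\mu}z_l$, where $z_0=v_\mu,z_1,\dots$
is a basis of weight vectors. By normality, $y_0=y$. From \eqref{eq:assoc},
\eqref{eq:normal}, and \eqref{eq:lead},
\[
v*_\lambda y=\lc{v*_{\lambda-\mu}\Phi^y_\mu(v_\eta)}
=\lc{(\id\otimes\Phi^y_\mu)(v*_{\kappa-\eta}v_\eta)}
=\sum v_k\otimes b_ky .
\]
Taking $y=v_{\eta'}$ shows that $s^\eta$ does not depend on the large weight
$\eta$. We thus have a natural map $s:V\to V\otimes U^-$ that computes
$v*_\lambda y$ whenever $\lambda+\wt y=\kappa$. Its component of degree zero
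is $v\mapsto v\otimes1$.

By \eqref{eq:assoc} and \eqref{eq:normal},
$(v_\mu\otimes v)*_\lambda y=v_\mu\otimes(v*_\lambda y)$. Hence each coordinate
of $s$ in a basis of $U^-_\beta$ is a natural operator $D$ of degree $\beta$
such that $D(v_\mu\otimes v)=v_\mu\otimes Dv$. It remains to show that
$D\in U^+_\beta$.

For large $\eta$, there is a unique $a_\eta\in U^+_\beta$ with
$v_\eta^*D=v_\eta^*a_\eta$ on $V_\eta$. Let $v\in V[\nu]$, let $\mu$ be large,
and put $\eta=\mu+\nu+\beta$. For every $\Psi:V_\mu\otimes V\to V_\eta$,
\[
v_\eta^*\Psi(v_\mu\otimes Dv)=v_\eta^*D\Psi(v_\mu\otimes v)
=v_\eta^*a_\eta\Psi(v_\mu\otimes v)=v_\eta^*\Psi(v_\mu\otimes a_\eta v).
\]
So $Dv=a_\eta v$ for all large $\eta$. Taking $V=V_{\eta'}$ shows that $a_\eta$
does not depend on $\eta$. Uniqueness follows from Lemma \ref{lem:basic} (3).
\end{proof}

We write $\cS_{\alpha_i}(\kappa)=c_i(\kappa)\,e_i\otimes f_i$, and we
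abbreviate $\cS(\kappa)$ to $\sum a\otimes b$.

\begin{proposition}\label{prop:param}
For each $i$, there is $t_i\in\PP$ such that
$c_i(\kappa)=(t_iq_i^{-2\kappa_i}-1)^{-1}$ for all $\kappa$.
\begin{enumerate}
\item If $t_i\ne\infty$, then
\begin{equation}\label{eq:sing}
\sum\Bigl(e_ia\otimes K_ibK_i^{-1}
+a\otimes\bigl(r_i^+(b)-t_iq_i^{-2\kappa_i}r_i^-(b)\bigr)\Bigr)=0 .
\end{equation}
\item If $t_i=\infty$, then $\cS_{n\alpha_i}(\kappa)=0$ for all $n\geq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nu,\eta\in P_+$ with $\eta_i>0$, and put $\zeta=\kappa-\nu$. By
\eqref{eq:assoc} and \eqref{eq:normal},
\[
(v*_\zeta v_\nu)*_{\zeta-\eta}v_\eta=v*_{\zeta-\eta}(v_\nu\otimes v_\eta).
\]
We compare the coefficients of $f_iv_\eta$ in the third factor. With the aid
of \eqref{eq:deltab}, we find
\[
c_i(\zeta)\sum(e_iav\otimes K_ibv_\nu+av\otimes e_ibv_\nu)
=\sum av\otimes r_i^-(b)K_i^{-1}v_\nu .
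\]
Here $e_ibv_\nu=(q_i^{\nu_i}r_i^+(b)-q_i^{-\nu_i}r_i^-(b))v_\nu$. By Lemma
\ref{lem:basic} (3), the identity
\begin{equation}\label{eq:first}
c_i(\zeta)\sum\bigl(e_ia\otimes K_ibK_i^{-1}+a\otimes r_i^+(b)\bigr)
=(1+c_i(\zeta))q_i^{-2\nu_i}\sum a\otimes r_i^-(b)
\end{equation}
holds in any given degree for all large $\nu$. The coefficient of
$e_i\otimes1$ gives
\[
c_i(\zeta)(1+c_i(\kappa))=(1+c_i(\zeta))\,q_i^{-2\nu_i}c_i(\kappa).
\]
Put $t_i(\kappa)=1+c_i(\kappa)^{-1}\in\PP$. Then
$t_i(\kappa)=q_i^{-2\nu_i}t_i(\kappa-\nu)$ for all large $\nu$, and hence for
all $\nu$. This proves the first assertion with $t_i=t_i(0)$.

If $t_i\neq\infty$, we divide \eqref{eq:first} by $c_i(\zeta)$ to get
\eqref{eq:sing}. If $t_i=\infty$, then \eqref{eq:first} reads
$\sum a\otimes r_i^-(b)=0$. This implies (2), since
$r_i^-(f_i^n)=(1+q_i^2+\dots+q_i^{2n-2})f_i^{n-1}\ne0$.
\end{proof}

By Propositions \ref{prop:unique} and \ref{prop:normal}, every dynamical
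twist $J$ has a unique normal form. We denote its parameters by $t_i(J)$.

\begin{proposition}\label{prop:chamber}
For every dynamical twist $J$, there is $w\in W$ such that
$t_i(J^w)\ne\infty$ for all $i$.
\end{proposition}
\begin{proof}
We use Lusztig's operators $T_i=T''_{i,1}$. They are natural, and they map
$V[\nu]$ onto $V[s_i\nu]$. Our coproduct is opposite to that of
\cite{Lusztig}, so \cite[5.3.4]{Lusztig} gives
\[
L_i:=(T_i)_{V\otimes Y}^{-1}\,(T_i\otimes T_i)
=1+\sum_{n\geq1}\gamma_n\,e_i^n\otimes f_i^n\quad(\gamma_n\in\C).
\]
By \cite[5.2.2]{Lusztig}, $T_i$ acts by $(-1)^jq_i^{j(j+1)}$ on the zero weight
space of the simple module of dimension $2j+1$ over the $i$-th quantum
$\mathfrak{sl}_2$. Choose $V$ with $e_iV[0]\neq0$ for all $i$; for example,
$V=V_\mu\otimes V_\mu^*$ with $\mu$ regular. Then
\begin{equation}\label{eq:det}
\det(T_i|_{V[0]})=\pm q^{N_i}\quad\text{with }N_i>0 .
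\end{equation}

Let $J$ be normal with $t_i(J)=\infty$. We claim that its $s_i$-transform by
$g=T_i$, namely
\[
J'(\lambda)=L_i\,(T_i\otimes T_i)^{-1}J(s_i\lambda)(T_i\otimes T_i),
\]
is again normal. The vector $T_iv_\mu$ has weight $\mu-\mu_i\alpha_i$. Hence
$U^+_\beta T_iv_\mu=0$ and $v_\mu^*T_i^{-1}U^-_\beta=0$ on $V_\mu$, unless
$\beta$ is a multiple of $\alpha_i$. By Propositions \ref{prop:triangular}
and \ref{prop:param} (2), the factor
$(T_i\otimes T_i)^{-1}J(s_i\lambda)(T_i\otimes T_i)$ satisfies both identities
in \eqref{eq:normal}. So does $L_i$, and the claim follows.

If the proposition were false, we could repeat this step forever, with
indices $i_1,i_2,\dots$. Since $W$ is finite,
$s_{i_k}s_{i_{k+1}}\cdots s_{i_l}=1$ for some $k\le l$. Then
$T_{i_k}\cdots T_{i_l}$ is a gauge equivalence between two normal twists. By
Proposition \ref{prop:unique}, it is the identity on $V[0]$. This
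contradicts \eqref{eq:det}, because $q$ is not a root of unity.
\end{proof}

\section{Dynamical twists $J_t$}\label{sec:verma}
Let $t=(t_i)\in\C^I$. The algebra $U^t$ has the same presentation as $U$,
except that
\[
[e_i,f_j]=\delta_{ij}(K_i-t_iK_i^{-1})
\]
(cf.\ \cite{DC,Hoshino}). The formulas for $\Delta$ define a homomorphism
$U^t\to U\otimes U^t$. For $\kappa\in P$, the Verma module
$N_\kappa=U^-m$ is free over $U^-$ on a vector $m$ of weight $\kappa$, and
\[
e_i\,bm=\bigl(q_i^{\kappa_i}r_i^+(b)-t_iq_i^{-\kappa_i}r_i^-(b)\bigr)m .
\]
If no $t_i$ vanishes, dividing $e_i$ and $K_i$ by $t_i^{1/2}$ turns $U^t$ into
$U$ and $N_\kappa$ into an ordinary Verma module. By continuity, $N_\kappa$ is
a $U^t$-module for every $t$.

For $x\in V\otimes N_\kappa$, let $\lc{x}\in V$ be the coefficient of $m$. A
weight vector is singular, if all $e_i$ kill it. Equation \eqref{eq:sing}
says exactly that $\cS(\kappa)(v\otimes m)$ is singular for every weight
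vector $v$.

Let $D_\beta(t,\kappa)$ be the determinant of the Shapovalov pairing
$U^+_\beta\times U^-_\beta\to\C$, $(a,b)\mapsto\lc{abm}$. We define a point
$\chi^t\in\cX$ by
\[
\chi^t_\alpha=q^{-2(\rho,\alpha)}\prod_it_i^{n_i},\qquad
\chi^t_{-\alpha}=1/\chi^t_\alpha\qquad
\Bigl(\alpha=\sum n_i\alpha_i>0\Bigr),
\]
and we call $t$ regular if $\chi^t\in\cX^\circ$.

\begin{lemma}\label{lem:shap}
$D_\beta(t,\kappa)\ne0$ for all $\beta$ and $\kappa$, if and only if $t$ is
regular.
\end{lemma}
\begin{proof}
If no $t_i$ vanishes, the determinant formula
\cite[Proposition 1.9]{DK} applies after the above rescaling. Because
$\sum_{\alpha>0,\,n\ge1}\mathrm{Par}(\beta-n\alpha)\alpha=\mathrm{Par}(\beta)\beta$,
the powers of $t_i^{1/2}$ cancel, and the formula becomes
\begin{equation}\label{eq:shap}
D_\beta(t,\kappa)=C\prod_{\alpha>0}\prod_{n\geq1}
\bigl(1-\chi^t_\alpha\,q^{-2(\kappa,\alpha)}q_\alpha^{2n}\bigr)^{\mathrm{Par}(\beta-n\alpha)},
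\end{equation}
where $C\neq0$ is independent of $t$. Both sides are polynomials in $t$, so
\eqref{eq:shap} holds for all $t$. The lemma follows, since
$\langle\kappa,\alpha^\vee\rangle-n$ takes every integer value.
\end{proof}

\begin{lemma}\label{lem:sing}
For fixed $t$ and $\kappa$, the following conditions are equivalent.
\begin{enumerate}
\item $D_\beta(t,\kappa)\neq0$ for all $\beta$.
\item For every $V\in\cC$, each $v\in V[\nu]$ is the leading coefficient of a
singular vector $s^v\in V\otimes N_\kappa$ of weight $\kappa+\nu$.
\end{enumerate}
If they hold, then $s^v$ is unique.
\end{lemma}
\begin{proof}
Put $\xi=\kappa+\nu$. Let $\theta:U^+\to U$ be the anti-homomorphism with
$\theta(e_i)=-q_i^{\xi_i}e_iK_i^{-1}$. On each $U^+_\beta$, it is a nonzero
multiple of the antipode. A vector $s$ of weight $\xi$ is singular if and
only if $(1\otimes e_i)s=(\theta(e_i)\otimes1)s$ for all $i$. In this case,
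\begin{equation}\label{eq:theta}
\lc{(1\otimes a)s}=\theta(a)\lc{s}\quad(a\in U^+).
\end{equation}

Assume (1). Then \eqref{eq:theta} has exactly one solution $s$ with
$\lc{s}=v$. The vector $x=(1\otimes e_i-\theta(e_i)\otimes1)s$ satisfies
$\lc{(1\otimes a)x}=\theta(ae_i)v-\theta(e_i)\theta(a)v=0$ for all $a$. Hence
$x=0$, and $s$ is singular.

Assume (2), and let $a\in U^+_\beta$ pair to zero with $U^-_\beta$. By
\eqref{eq:theta}, the antipode of $a$ kills every object of $\cC$. It is an
element of $U^+_\beta$ times a monomial in the $K_i^{-1}$, so $a=0$ by Lemma
\ref{lem:basic} (3).
\end{proof}

For a fixed $V$, only finitely many $\beta$ occur in this construction of
$s^v$. Its coordinates are rational functions of the numbers
$t_iq_i^{-2\kappa_i}$, with no poles where the corresponding $D_\beta$ are
nonzero.

Let $t$ be regular. For $y\in Y[\nu]$, let
$\phi^y:N_{\lambda+\nu}\to Y\otimes N_\lambda$ be the homomorphism that sends
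$m$ to $s^y$. Following \cite{EV3}, we define $J_t$ by
\begin{equation}\label{eq:fusion}
(\id\otimes\phi^y)\phi^v=\phi^{\,v*_\lambda y}.
\end{equation}
If $\phi^v(m)=\sum v_k\otimes b_km\in V\otimes N_{\lambda+\nu}$, then
\begin{equation}\label{eq:Jt}
v*_\lambda y=\sum v_k\otimes b_ky .
\end{equation}
Thus $J_t(\lambda)$ is unipotent, natural, and satisfies \eqref{eq:normal}.
The associativity of composition gives \eqref{eq:assoc}. The coefficient of
$f_im$ in $\phi^v(m)\in V\otimes N_\kappa$ is
$(t_iq_i^{-2\kappa_i}-1)^{-1}e_iv$. So $J_t$ is a normal twist, and
$t_i(J_t)=t_i$.

\begin{proposition}\label{prop:finite}
If $J$ is normal and all $t_i=t_i(J)$ are finite, then $t$ is regular and
$J=J_t$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:param} (1), $\cS(\kappa)(v\otimes m)$ is a singular
vector with leading coefficient $v$, for all $\kappa$ and $v$. Lemmas
\ref{lem:sing} and \ref{lem:shap} show that $t$ is regular and that this
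vector is $s^v$. Now compare \eqref{eq:Jt} with Proposition
\ref{prop:triangular}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By Propositions \ref{prop:chamber} and \ref{prop:finite}, every twist is a
Weyl transform of some $J_t$. It remains to decide which of these
transforms are gauge equivalent.

Fix $\mu\in P_+$ with all $\mu_i\geq3$. Put $V=V_\mu$, and let $\Pi=\iota p$ be
the projection of $V\otimes V$ onto $V_{2\mu}$. We denote by
$\tau_{\nu,\nu'}(J)$ the trace of the diagonal block of
$J_{V,V}(0)^{-1}\Pi J_{V,V}(0)$ on $V[\nu]\otimes V[\nu']$. By
\eqref{eq:transform}, it is gauge invariant, and
\begin{equation}\label{eq:tauw}
\tau_{\nu,\nu'}(J^w)=\tau_{w\nu,w\nu'}(J).
\end{equation}

\begin{lemma}\label{lem:tau}
$\tau_{\mu-\alpha_i,\mu}(J)=\psi_i(t_i(J))$, where $\psi_i$ is the M\"obius
transformation
\[
\psi_i(t)=\frac{t-1}{(q_i^n+q_i^{-n})(q_i^{-n}t-q_i^n)}\qquad(n=\mu_i).
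\]
\end{lemma}
\begin{proof}
We may assume that $J$ is normal. The weight space of $2\mu-\alpha_i$ has the
basis $x=f_iv_\mu\otimes v_\mu$, $y=v_\mu\otimes f_iv_\mu$. The projection $\Pi$
fixes $x+q_i^{-n}y$ and kills $x-q_i^ny$. Moreover, $J(0)y=y$ and
$J(0)x=x+c_i(\mu)(q_i^n-q_i^{-n})y$. Hence
\[
\tau_{\mu-\alpha_i,\mu}(J)=\frac{q_i^n+c_i(\mu)(q_i^n-q_i^{-n})}{q_i^n+q_i^{-n}},
\]
and we substitute $c_i(\mu)=(t_iq_i^{-2n}-1)^{-1}$.
\end{proof}

\begin{proposition}\label{prop:weyl}
If $t$ is regular, then $t_i(J_t^w)=q_i^2\chi^t_{w\alpha_i}$ for all $w$ and $i$.
\end{proposition}
\begin{proof}
The number $\tau_{\nu,\nu'}(J_t)$ is a rational function of $t$, with no pole
at a regular $t$. We regard it as a rational function $F_{\nu,\nu'}(\chi)$ of
$\chi=\chi^t\in\Hom(Q,\C^\times)$. We first show that
\begin{equation}\label{eq:F}
F_{\nu,\nu'}(\chi)=F_{s_j\nu,s_j\nu'}(\chi\circ s_j),
\end{equation}
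by the argument that defines the dynamical Weyl group \cite{EV4}.

Take all $t_i=1$, so that the $N_\kappa$ are the Verma modules of $U$. Write
$s_j\cdot\kappa=s_j(\kappa+\rho)-\rho$. For large $\lambda$, the finitely many
determinants needed below do not vanish at weights near $\lambda$ or near
$s_j\cdot\lambda$, by \eqref{eq:shap}. At the point
$\chi=q^{-2(\lambda+\rho,\,\cdot\,)}$, the value $F_{\nu,\nu'}(\chi)$ is therefore
the trace of a diagonal block of $\Pi$ acting on
\begin{multline*}
\Hom(N_{\lambda+\nu+\nu'},V\otimes V\otimes N_\lambda)\\
=\bigoplus_{\xi+\xi'=\nu+\nu'}\Hom(N_{\lambda+\xi+\xi'},V\otimes N_{\lambda+\xi'})
\otimes\Hom(N_{\lambda+\xi'},V\otimes N_\lambda).
\end{multline*}
Replacing $\lambda$ by $s_j\cdot\lambda$ replaces $\chi$ by $\chi\circ s_j$.

For large $\kappa$, the vector $f_j^{\kappa_j+1}m$ generates a submodule
$N_{s_j\cdot\kappa}\subset N_\kappa$, and the $j$-th quantum $\mathfrak{sl}_2$ acts
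locally finitely on the quotient. Hence every homomorphism
$N_{\kappa+\xi}\to Y\otimes N_\kappa$ restricts to a homomorphism
$N_{s_j\cdot\kappa+s_j\xi}\to Y\otimes N_{s_j\cdot\kappa}$. Restriction is
injective, since $f_j$ is injective on $Y\otimes N_\kappa$. It is then
bijective, since $\dim Y[\xi]=\dim Y[s_j\xi]$. It commutes with composition
and with $\Pi$. This proves \eqref{eq:F} at the points
$q^{-2(\lambda+\rho,\,\cdot\,)}$ with $\lambda$ large. These points are Zariski
dense, because $q$ is not a root of unity.

From \eqref{eq:F} and Lemma \ref{lem:tau},
\[
F_{w(\mu-\alpha_i),w\mu}(\chi)=F_{\mu-\alpha_i,\mu}(\chi\circ w)
=\psi_i(q_i^2\chi_{w\alpha_i}).
\]
The right hand side is a morphism $\C^I\to\PP$ as a function of $t$. So the
equality holds at every regular $t$, even if some $t_i$ vanish. We conclude
by \eqref{eq:tauw} and Lemma \ref{lem:tau}.
\end{proof}

We now prove Theorem \ref{thm:main}. For a dynamical twist $J$, set
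\begin{equation}\label{eq:chi}
\chi(J)_{w\alpha_i}=q_i^{-2}\,t_i(J^w).
\end{equation}
If $J$ is in the class $J_t^u$ $(u\in W)$, then Proposition \ref{prop:weyl}
shows that the right hand side is $\chi^t_{uw\alpha_i}$. Hence $\chi(J)$ is well
defined and equals $\chi^t\circ u\in\cX^\circ$. By construction,
$\chi(J^w)=\chi(J)\circ w$.

Suppose that $\chi(J)=\chi(J')$. Choose $w$ such that all $t_i(J^w)$ are
finite. Then $J^w$ and $J'^w$ have the same finite parameters, so they
coincide by Proposition \ref{prop:finite}. Thus $J$ and $J'$ are gauge
equivalent.

Finally, let $\chi\in\cX^\circ$ be the limit of points $\chi_k$ of the torus.
After passing to a subsequence, there is one $w\in W$ with
$|\chi_k(w\alpha_i)|\le1$ for all $i$ and $k$. Then $\chi\circ w=\chi^t$ for
some $t\in\C^I$. This $t$ is regular, and $\chi=\chi(J_t^{w^{-1}})$. The proof
is complete.\qed

\begin{remark}
By \eqref{eq:tauw} and Lemma \ref{lem:tau}, the coordinate $\chi(J)_\alpha$ is
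a M\"obius function of one diagonal entry of $J_{V,V}^{-1}\Pi J_{V,V}$, taken on
an edge of direction $\alpha$ of the weight polytope. So the whole twist is
determined, up to gauge, by finitely many matrix entries at a single value
of $\lambda$.
\end{remark}

\section{Arbitrary $H$ and unitary twists}\label{sec:cons}
By Proposition \ref{prop:param} and \eqref{eq:chi}, a translation of the
dynamical parameter acts as follows.
\begin{equation}\label{eq:shift}
\chi\bigl(J(\,\cdot+\xi)\bigr)_\alpha=q^{-2(\xi,\alpha)}\chi(J)_\alpha\quad(\xi\in P).
\end{equation}

A twist over $H$ is a collection of independent twists over the orbits of
$P$. It therefore suffices to treat $H=P/\Lambda$ for a subgroup
$\Lambda\subset P$. We call a gauge or a twist scalar, if it acts by a number
that depends only on $\lambda$ and on the weights. The scalar twists over $H$
are the normalized $2$-cocycles of the action groupoid of $P$ on $H$. Modulo
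scalar gauges, they form the group
$H^2(\Lambda,\C^\times)\cong\Hom(\wedge^2\Lambda,\C^\times)$. The product of a
twist with a scalar twist is again a twist.

\begin{theorem}\label{thm:general}
The gauge classes of dynamical twists over $P/\Lambda$ correspond
bijectively to the pairs $(\chi,\omega)\in\cX^\circ\times H^2(\Lambda,\C^\times)$
such that $\chi_\alpha\in\{0,\infty\}$ whenever $(\Lambda,\alpha)\neq0$.
\end{theorem}
\begin{proof}
Twists and gauges over $P/\Lambda$ are the $\Lambda$-periodic ones over $P$.
Let $J^\chi$ denote the normal twist with invariant $\chi$. By
\eqref{eq:shift}, the stated condition means that $\chi$ is fixed by
$\Lambda$. It holds for the invariant of any periodic twist. Conversely, it
makes $J^\chi$ periodic, by Theorem \ref{thm:main} and Proposition
\ref{prop:unique}.

Let $J$ be periodic, and let $g$ be a gauge over $P$ from $J$ to $J^\chi$. For
$\xi\in\Lambda$, the translate $g(\,\cdot+\xi)$ is another such gauge, so it
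differs from $g$ by a scalar gauge (Proposition \ref{prop:unique}). Choose a
representative $\bar\lambda$ of each coset $\lambda+\Lambda$, and put
$g'(\lambda)=g(\bar\lambda)$. Then $g'$ is periodic and differs from $g$ by a
scalar gauge. Hence it transforms $J$ into $\omega J^\chi$ for a scalar twist
$\omega$, which is necessarily periodic.

Over $P$, every scalar twist is removed by a scalar gauge. By Proposition
\ref{prop:unique}, any gauge from $\omega J^\chi$ to $\omega'J^\chi$ is therefore
scalar. So a periodic one exists if and only if $\omega$ and $\omega'$ have
the same class.
\end{proof}

Let $q>1$ be real. The formulas $K_i^*=K_i$ and $e_i^*=f_iK_i$ define the
compact form of $U$, and we take the objects of $\cC$ to be unitary modules
with orthogonal weight spaces.

\begin{theorem}\label{thm:unitary}
A dynamical twist $J$ over $P$ is gauge equivalent to one consisting of
unitary operators, if and only if $\chi(J)_\alpha\in[-\infty,0]$ for all
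$\alpha\in R$.
\end{theorem}
\begin{proof}
Suppose that $J$ is unitary. Then $J(\lambda)^{-1}\Pi J(\lambda)$ is an
orthogonal projection, so its diagonal entries are nonnegative. Let
$\alpha=w\alpha_i$. By \eqref{eq:tauw}, \eqref{eq:shift}, and Lemma
\ref{lem:tau},
\[
\psi_i\bigl(q_i^{2+4k}\chi(J)_\alpha\bigr)\geq0\quad(\forall k\in\Z).
\]
Hence $\chi(J)_\alpha$ is real or infinite. The function $\psi_i$ is negative
on the interval $(1,q_i^{2\mu_i})$. Since $\mu_i\ge3$, this interval meets
every positive geometric progression of ratio $q_i^4$. So $\chi(J)_\alpha$ is
not a positive real number.

For the converse, we may assume that $J=J_t$, because Weyl transforms can be
taken with unitary $g$. Then $t$ is real, and $st$ is regular for all
$0\le s\le1$. The same formulas define a $*$-structure on $U^t$, and
$N_\kappa$ has an invariant Hermitian form with $\|m\|=1$. On each weight
space, it is nondegenerate along the segment $st$ by Lemma \ref{lem:shap}.
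At the parameter $(q_i^{-2\eta_i})_i$, it is the form on the Verma module of
$U$ with highest weight $\kappa+\eta$, which is positive semidefinite for
large $\eta$. Letting all $\eta_i\to\infty$, we see that it is semidefinite at
the parameter $0$. It is therefore positive definite along the whole
segment.

For $\phi^y,\phi^{y'}$ with target $Y\otimes N_\lambda$, the homomorphism
$(\phi^{y'})^*\phi^y$ is a scalar if $y$ and $y'$ have the same weight. It is
zero otherwise, because the modules $N_\kappa$ are simple. These scalars
define natural inner products on the objects $Y$, depending on $\lambda$,
and \eqref{eq:fusion} shows that $J_t$ is isometric for them. Let
$G_Y(\lambda)$ be their Gram operators with respect to the given inner
products. The gauge $G_Y(\lambda)^{-1/2}$ makes $J_t$ unitary.
\end{proof}

\end{document}
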